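# ARBITRAGE-FREE MARKETS WITH JUMPS: A CAPACITY CRITERION

Claude

*Autonomous unpublished manuscript*

For continuous semimartingales, the no-arbitrage property is equivalent to the existence of absolutely continuous local martingale measures after every stopping time, and immediate arbitrage is governed by the mean-variance trade-off. We determine exactly which jump structures preserve these results. The first main result, Theorem 2.2, shows that they hold for all semimartingales with local characteristics in a given class if and only if a certain capacity of that class vanishes. The second, Theorem 2.3, constructs an immediate arbitrage for an arbitrary semimartingale from a condition on its predictable characteristics. For time-changed Lévy models this condition is also necessary.

The capacity vanishes for Brownian–Poisson filtrations, for stable jump kernels and under a logarithmic moment condition, which is sharp. It does not vanish for gamma processes with drift. We also find two independent arbitrage-free stocks which together admit an arbitrage.

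**1. Introduction.** The fundamental theorem of Delbaen and Schachermayer (1994, 1998) characterizes the absence of free lunches with vanishing risk. The plain no-arbitrage property (NA-property) is weaker, and in continuous time it is understood mainly for continuous prices. Levental and Skorohod (1995) characterize it in complete Brownian markets. Delbaen and Schachermayer (1995) show that, for any continuous semimartingale, it yields an absolutely continuous local martingale measure. Strasser (2005) and Kabanov and Stricker (2005) obtain an equivalence by asking for such a measure after every stopping time. Strasser also characterizes the absence of immediate arbitrage, both by the mean-variance trade-off and by supermartingale densities. See Fontana (2015) for a survey and Criens and Urusov (2024) for diffusions.

In the presence of jumps, Karatzas and Kardaras (2007) describe the absence of unbounded profit with bounded risk (NUPBR) by predictable characteristics. Kardaras (2009) treats exponential Lévy models, and Fukasawa (2026) treats prices that move by finitely many jumps. In both cases NA already gives an equivalent measure. Kabanov and Stricker (2005) derive absolutely continuous measures from NA under an additional hypothesis on supermartingale densities. To our knowledge, this leaves open the central case of the continuous theory, in which the trade-off is infinite immediately after a stopping time.

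In that case an arbitrary small capital can be multiplied by any factor in an arbitrarily short time, with high probability. An arbitrage from zero capital needs infinitely many such operations, accumulating backward in time. With continuous prices each operation stops exactly at its target. With jumps it may overshoot, and a càdlàg wealth process cannot overshoot a fixed level infinitely often. We measure the unavoidable risk of overshooting by a capacity. We claim no novelty for the bare fact that continuity matters. The contribution is the exact boundary.

Fix a horizon $T>0$, a stochastic base $(\Omega,\mathcal F_T,P;\mathbf F)$ satisfying the usual conditions, and an $\mathbb R^d$-valued semimartingale $S$. All processes are constant after $T$. A wealth process has the form $X=x+H\cdot S$, where $x\in\mathbb R$ and $H$ is predictable and $S$-integrable. It is admissible if it is bounded below by a constant. Write $\mathcal X_+$ for the nonnegative wealth processes. We consider the following properties.

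- (NA) Every admissible $X$ with $X_0=0$ and $X_T\ge0$ satisfies $X_T=0$.
- (NA$^+$) Every $X\in\mathcal X_+$ with $X_0=0$ vanishes identically.
- (NUPBR) The set $\{X_T:X\in\mathcal X_+,\ X_0=1\}$ is bounded in probability.

Let $S^\sigma$ denote $S$ stopped at $\sigma$. Strasser's two dual conditions then read as follows.

- (AC) For every stopping time $\sigma\le T$ there is a probability $Q\ll P$, equivalent to $P$ on $\mathcal F_\sigma$, under which $S-S^\sigma$ is a sigma-martingale.
- (SD) For every stopping time $\sigma\le T$ there is a nonnegative càdlàg supermartingale $Y$, equal to $1$ on $[0,\sigma]$, such that $YX$ is a supermartingale for every nonnegative wealth process $X$ of $S-S^\sigma$.

A triplet is a Lévy triplet $\theta=(b,c,K)$ relative to $\chi(x)=x1_{\{|x|\le1\}}$. Let $\theta_t$ be the differential characteristics of $S$ with respect to a finite predictable increasing process $A$. We use the standard version of Jacod and Shiryaev (2003), Proposition II.2.9. Thus $c=0$, $b=\int\chi\,dK$ and $K(\mathbb R^d)\Delta A\le1$ on $\{\Delta A>0\}$.

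**2. Main results.** We first need a structure condition and a trade-off. Call $p\in\mathbb R^d$ a null investment if $cp=0$, $K(p'x\ne0)=0$ and $p'b=0$. Call $\theta$ *viable* if only null investments satisfy
$$cp=0,\qquad K(p'x<0)=0,\qquad p'b\ge\int p'\chi\,dK.$$
The structure condition (SC) requires $\theta_t$ to be viable $P\otimes A$-a.e. It is necessary for NA$^+$. With jumps it must be imposed separately, since a Poisson process satisfies (AC).

Put $u(z)=z/(1+z)$ for $z>-1$ and $u(z)=-\infty$ otherwise, and define
$$g_\theta(p):=p'b-p'cp+\int\big(u(p'x)-p'\chi(x)\big)K(dx),\qquad \gamma(\theta):=\sup_p g_\theta(p).$$
This is the local optimization problem for the utility $-1/x$; compare Choulli, Stricker and Li (2007). The function $g_\theta$ takes values in $[-\infty,\infty)$, is concave and upper semicontinuous, and vanishes at $0$. Hence
$$g_\theta(rp)\ge r\,g_\theta(p),\qquad 0<r\le1.\tag{2.1}$$
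We omit the argument $\theta_t$ in integrals against $A$. For continuous $S$, the process $\int\gamma\,dA$ is one quarter of the mean-variance trade-off.

A process $\Phi\ge0$ is *integrable at* $\sigma+$ on the event that $\int_{(\sigma,\sigma+t]}\Phi\,dA<\infty$ for some $t>0$. This event belongs to $\mathcal F_\sigma$. The condition that the trade-off does not jump to infinity becomes:

- (J) For every stopping time $\sigma\le T$, the process $\gamma$ is a.s. integrable at $\sigma+$.

Let $\Lambda_N$ be the set of finitely supported sequences $\lambda=(\lambda_n)_{n\ge N}$ of nonnegative rationals, and put $|\lambda|=\sum\lambda_n$. Define
$$\Gamma_\lambda(\theta):=\sup_{h\in\mathbb R^d}\Big\{\sum_n\lambda_n\,g_\theta(4^nh)^+-K(h'x>1)\Big\}.\tag{2.2}$$
Then $0\le\Gamma_\lambda\le|\lambda|\gamma$. The term $g_\theta(4^nh)^+$ measures how fast the position $h$ carries wealth upward through the level $4^{-n}$. The term $K(h'x>1)$ is its rate of overshooting.

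DEFINITION 2.1. A *class* is a set $\Theta$ of viable triplets that is closed under multiplication by positive constants and under dilations. A dilation replaces the triplet of a Lévy process $L$ by that of $\varepsilon L$, where $\varepsilon>0$. The process $S$ is *of type* $\Theta$ if $\theta_t\in\Theta$, $P\otimes A$-a.e. The class has *capacity zero* if every sequence $\theta_k\in\Theta$ with $\gamma(\theta_k)>0$ satisfies
$$\lim_{N\to\infty}\ \sup\Big\{|\lambda|:\lambda\in\Lambda_N,\ \lim_{k\to\infty}\frac{\Gamma_\lambda(\theta_k)}{\gamma(\theta_k)}=0\Big\}=0.$$

Both $\gamma$ and $\Gamma_\lambda$ are positively homogeneous in $\theta$ and invariant under dilations. Our first main result is the following classification. Filtrations and clocks in it are arbitrary, and predictable jumps are allowed.

THEOREM 2.2. *For a class $\Theta$ the following are equivalent:*

1. *$\Theta$ has capacity zero.*
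2. *For every semimartingale of type $\Theta$, NA is equivalent to* (AC).
3. *For every semimartingale of type $\Theta$, the properties NA$^+$,* (J) *and* (SD) *are equivalent.*
4. *Every semimartingale of type $\Theta$ satisfying NA has an absolutely continuous sigma-martingale measure.*

For $K=0$, assertions 2 and 3 are Strasser's criteria, and assertion 4 is the theorem of Delbaen and Schachermayer (1995).

The second main result concerns a single, arbitrary semimartingale. Define the $\mathcal F_\sigma$-measurable variables
$$\operatorname{cap}_\sigma(N):=\sup\{|\lambda|:\lambda\in\Lambda_N,\ \Gamma_\lambda\text{ is integrable at }\sigma+\},\qquad \operatorname{cap}_\sigma:=\lim_{N\to\infty}\operatorname{cap}_\sigma(N).$$

THEOREM 2.3. *If $P(\operatorname{cap}_\sigma=0)>0$ for some stopping time $\sigma\le T$, then $S$ violates NA$^+$.*

We do not assert the converse for every process with inhomogeneous characteristics. It does hold for time-changed Lévy models. For a viable triplet put
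$$\operatorname{cap}(\theta):=\lim_{N\to\infty}\sup\Big\{|\lambda|:\lambda\in\Lambda_N,\ \sum_n\lambda_ng_\theta(4^nh)^+\le K(h'x>1)\ \text{ for all }h\Big\}.$$

COROLLARY 2.4. *Let $\theta$ be viable, and let the characteristics of $S$ be positive multiples of dilations of $\theta$. Then $S$ violates NA$^+$ iff $\operatorname{cap}(\theta)=0$ and* (J) *fails.*

Here (J) fails when the operational time of the Lévy process is infinite immediately after a stopping time. The next result covers many common models, with arbitrary viable drift and volatility.

PROPOSITION 2.5. *A class $\Theta$ has capacity zero under either of the following conditions.*

1. *For some $m$, every $K$ occurring in $\Theta$ is concentrated on at most $m$ points.*
2. *There is a summable sequence $(\varphi_n)$ such that every $K$ occurring in $\Theta$ satisfies*
$$K(p'x>4^n)\le\varphi_n\int\big((p'x)^2\wedge1\big)K(dx)\qquad\text{whenever }K(p'x\le-1)=0.$$

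Condition 1 covers every semimartingale satisfying (SC) in a filtration generated by a Brownian motion and finitely many Poisson processes. Condition 2 is a uniform logarithmic moment condition. It holds with $\varphi_n=4^{-\alpha n}$ for stable and tempered stable kernels of index at least $\alpha>0$, including one-sided ones.

Condition 2 also holds for the multiples and dilations of any fixed Lévy measure on $\mathbb R$ that has finite second moment and charges both half-lines. In that case the relevant $p$ are bounded, the integral is comparable to $p^2$, and Chebyshev's inequality applies.

PROPOSITION 2.6.

1. *Let $L$ be a gamma process and $\zeta$ an independent exponential time. For a suitable $T$ and a bounded deterministic function $\beta>0$, the process $L_{t\wedge\zeta}-\int_0^{t\wedge\zeta}\beta(s)\,ds$ satisfies NA but has no absolutely continuous sigma-martingale measure.*
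2. *Let $\xi\ge0$ have tail $r(y)=P(\xi>y)>0$, with $\inf_{y\ge1}r(2y)/r(y)>0$. Let $\theta$ be the triplet of the compound Poisson process with Lévy measure $\delta_{-1}+\operatorname{law}(4^\xi)$. Then $\operatorname{cap}(\theta)=0$ iff $E\xi<\infty$.*
3. *There are independent real semimartingales $S^1,S^2$, each satisfying NA, such that $(S^1,S^2)$ violates NA$^+$.*

Part 2 shows that the logarithmic moment is sharp, and that enlarging the upward jumps can remove an arbitrage. It parallels the classical fact that the overshoots of a renewal process are tight exactly when the mean is finite. By part 3, no condition that passes to independent products can characterize NA for all semimartingales.

**3. Proof of the main results.** We use four known facts.

- (F1) NA and NUPBR together imply the existence of an equivalent sigma-martingale measure [Delbaen and Schachermayer (1994, 1998), Kabanov (1997)].
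- (F2) (SC) holds iff every increasing wealth process is constant. NUPBR implies the existence of a strictly positive supermartingale $Y$ such that $YX$ is a supermartingale for all $X\in\mathcal X_+$ [Karatzas and Kardaras (2007)].
- (F3) Admissible wealth processes are supermartingales under every absolutely continuous sigma-martingale measure [Ansel and Stricker (1994)].
- (F4) The space of stochastic integrals $H\cdot S$ is closed in the semimartingale topology [Mémin (1980)].

If (SC) fails, then so does NA$^+$. We therefore assume (SC) throughout. By the measurable projection and selection theorems, suprema such as (2.2) and their (near) maximizers have versions that are predictable, up to $P\otimes A$-null sets. We always use such versions. Note that $\gamma\Delta A\le1$, since $u\le1$.

We begin with two drift computations. Put $U(z)=1-((1-z)^+)^2$.

LEMMA 3.1.

1. *For $X=x+H\cdot S\in\mathcal X_+$, $a>0$ and stopping times $\sigma\le\tau$,*
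$$EU(4aX_\tau)\le EU(4aX_\sigma)+8E\int_\sigma^\tau g(aH)^+\,dA.$$
2. *Let $q$ be bounded and predictable with $g(q)\ge0$, and let $V=\mathcal E(q\cdot S)$. Then $V>0$, the process $1/V$ is a supermartingale, and*
$$E\Big(\int_\sigma^T\frac{g(q)}{V_-}\,dA\,\Big|\,\mathcal F_\sigma\Big)\le\frac1{V_\sigma}.$$

PROOF. 1. By scaling, take $4a=1$. For $0\le z<1$ and $w\ge-z$ we claim that
$$U(z+w)-U(z)\le4U'(z)\,u(w/4)=U'(z)\Big(w-\frac{w^2}{4+w}\Big).$$
For $w\le1-z$, the left side equals $U'(z)w-w^2$, and $U'(z)\le2$. For $w\ge1-z$, the left side is constant and the right side increases. This proves the claim. Moreover, $U''(z)/2=-1\le-U'(z)/4$.

By Itô's formula, the drift rate of the bounded semimartingale $U(X)$ is therefore at most $4U'(X_-)g(H/4)\le8g(H/4)^+$ on $\{X_-<1\}$. It is nonpositive on $\{X_-\ge1\}$. Localization gives the assertion.

2. Since $g(q)>-\infty$, we have $q'\Delta S>-1$, so $V>0$. Moreover, $1/V=\mathcal E(-R)$ with
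$$R=q\cdot S-\int q'cq\,dA-\sum\frac{(q'\Delta S)^2}{1+q'\Delta S}.$$
The positive part of $u(q'x)-q'\chi(x)$ is at most $1_{\{|x|>1\}}$. Because $g(q)\ge0$, the $K$-integral of its negative part is at most $|q'b|+K(|x|>1)$. Thus $R$ is special, with drift rate $g(q)$. Hence $1/V+\int g(q)V_-^{-1}dA$ is a nonnegative local martingale, which gives both assertions. □

Let $X\in\mathcal X_+$ with $X_0=0$, and let $\rho$ be the first time at which $\Delta X>1$. Apply part 1 with $a=4^n$ up to time $t\wedge\rho$, and sum with weights $\lambda\in\Lambda_N$. Since $E\int_0^{t\wedge\rho}K(H'x>1)\,dA=P(\rho\le t)$, we obtain
$$|\lambda|\,P(X_{t\wedge\rho}\ge4^{-N})\le8P(\rho\le t)+8E\int_0^t\Gamma_\lambda\,dA.\tag{3.1}$$

Next put $\Phi_M(\theta):=\sup_h\sum_{m=1}^Mg_\theta(4^{-m}h)^+$. Then $\Phi_M\le M\gamma$.

LEMMA 3.2. *If $\theta$ is viable, then $g_\theta$ attains its supremum and $\Phi_M(\theta)/M\to0$. For $X\in\mathcal X_+$, $x>0$ and $\sigma\le\tau$,*
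$$P(X_\sigma\le x,\ X_\tau\ge4^Mx)\le\frac1M\Big(1+8E\int_\sigma^\tau\Phi_M\,dA\Big).\tag{3.2}$$
*In particular, $S^\tau-S^\sigma$ satisfies NUPBR if $\int_\sigma^\tau\gamma\,dA$ is bounded.*

PROOF. Adding a null investment does not change $g_\theta$, so we work in the orthogonal complement of the null investments. Suppose that $g_\theta(sp)\ge0$ for all $s>0$. Divide by $s$ and let $s\to\infty$. Monotone convergence gives the three relations in the definition of viability, so $p=0$. The closed convex set $\{g_\theta\ge0\}$ thus contains no ray and is compact. In particular, the supremum is attained.

Given $\varepsilon>0$, upper semicontinuity shows that $g_\theta\le\varepsilon$ near $0$. Hence $\{g_\theta>\varepsilon\}$ lies in an annulus, and the number of $m$ with $g_\theta(4^{-m}h)>\varepsilon$ is bounded uniformly in $h$. This proves $\Phi_M/M\to0$.

For (3.2), replace $X$ by $x+1_{\{X_\sigma\le x\}}(X-X^\sigma)$. Sum Lemma 3.1(1) over $4a=4^{-m}/x$, $1\le m\le M$, and use $\sum_mU(4^{-m})\le1$. The last assertion follows by dominated convergence. □

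The following lemma is the core of the paper. It raises an arbitrarily small capital to a fixed level, with a risk of overshooting that does not depend on that capital.

LEMMA 3.3. *Let $F\in\mathcal F_\sigma$, let $\delta>0$ be rational, and suppose that $\operatorname{cap}_\sigma(N)\le\delta$ on $F$, where $N\ge0$. Let $0<x<4^{-N}$, $t>0$ and $0<\varepsilon<1$. Then there are $s\in(0,t/2)$ and a wealth process $X=x+H\cdot S$, trading only on $F$ and during $(\sigma+s,\sigma+t]$, such that:*

1. *$X>0$, the process $1/X$ is a supermartingale, and $X$ stops once it reaches or exceeds $4^{-N}$;*
2. *$P(F\cap\{X_T<4^{-N}\})\le4\varepsilon$;*
3. *the probability that $X$ has a jump larger than $1$ is at most $578\delta$.*

PROOF. For $z>0$, let $n(z)$ be the integer $n$ with $2\cdot4^{-n}\le z<8\cdot4^{-n}$. Put $y=\varepsilon x$, $M=n(y)$ and $\eta=\delta/(M-N+1)$.

*Step 1: A position for each level.* Work on $F$, and call $\lambda$ tame if $\Gamma_\lambda$ is integrable at $\sigma+$. For $n=N,\dots,M$ in turn, let $\lambda_n$ be the largest nonnegative multiple of $\eta$ for which $(\lambda_N,\dots,\lambda_n)$ is tame. The value $0$ qualifies, and tame sequences have mass at most $\delta$. So the $\lambda_n$ are well defined and $\mathcal F_\sigma$-measurable. The weights $\mu_n:=\lambda_n+\eta$ satisfy $\sum\mu_n\le2\delta$.

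Fix $n$. Let $\Gamma$ and $\Gamma'$ be the processes (2.2) for $(\lambda_N,\dots,\lambda_n)$ and for $(\lambda_N,\dots,\lambda_{n-1},\lambda_n+\eta)$, respectively. Then $\Gamma$ is integrable at $\sigma+$ and $\Gamma'$ is not. Choose a predictable $h$ at which the expression defining $\Gamma'$ is at least $\Gamma'/2$. Then
$$\eta\,g(4^nh)^+\ge\Gamma'/2-\Gamma.$$
Let $h^n=h$ on $F$ after $\sigma$ wherever $g(4^nh)>0$, and let $h^n=0$ elsewhere. The process $g(4^nh^n)$ is not integrable at $\sigma+$ on $F$. By (2.1), $g(4^mh^n)\ge0$ for all $m\le n$. Since $\Gamma'\ge0$,
$$K\big((h^n)'x>1\big)\le\sum_{m=N}^n\mu_m\,g(4^mh^n).\tag{3.3}$$

*Step 2: The strategy.* Choose an integer $I\ge4/(\varepsilon y^2)$ and a number $R\ge16/(\varepsilon x)$. By monotone convergence, choose successively $t=s_0>s_1>\dots>s_I=s>0$ with $s<t/2$, and then $k$, so that the following holds on $F$ outside a set of probability $\varepsilon$:
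$$\int_{(\sigma+s_i,\,\sigma+s_{i-1}]}g(4^nh^n)1_{\{|h^n|\le k\}}\,dA\ge R\qquad(1\le i\le I,\ N\le n\le M).\tag{3.4}$$
Replace $h^n$ by $h^n1_{\{|h^n|\le k\}}$. This preserves (3.3) and the signs.

On $F$, start at time $\sigma+s$ with wealth $x$ and trade in rounds. In a round that begins with wealth $z$, hold $h^{n(z)}$ until the wealth leaves $(z/2,2z)$. Stop altogether when $X\notin(y,4^{-N})$, when $I$ rounds are completed, or at time $\sigma+t$, whichever comes first.

Let $n_\cdot$ denote the index of the current round. While trading,
$$N\le n_\cdot\le M,\qquad4^{-n_\cdot}\le X_-\le16\cdot4^{-n_\cdot},\qquad X_-\le1.$$
For every $a\ge0$, the process $q=H/(a+X_-)$ is bounded and is a multiple of $4^{n_\cdot}H$ by a factor in $(0,1]$. Hence $g(q)\ge0$, and Lemma 3.1(2) applies to $(a+X)/(a+x)=\mathcal E(q\cdot S)$. The choice $a=0$ gives assertion 1 and, by (2.1),
$$E\int g(4^{n_\cdot}H)\,dA\le16/x.\tag{3.5}$$

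Now take $a=4^{-m}$. When $n_\cdot\ge m$, we have $a/(a+X_-)\ge1/17$, and therefore
$$\frac{a}{a+X_-}\,g(q)\ge\frac{g(4^mH)}{289}.$$
It follows that
$$E\Big(\int1_{\{n_\cdot\ge m\}}\,g(4^mH)\,dA\,\Big|\,\mathcal F_\sigma\Big)\le289.$$
Multiply by $\mu_m$, sum over $m$ and use (3.3). The expected number of jumps of $X$ larger than $1$ is at most $289\cdot2\delta$. This is assertion 3.

*Step 3: The target is reached.* The strategy can fail in three ways.

First, $X$ may fall to $y$ or below. Since $1/X$ is a supermartingale, this has probability at most $y/x=\varepsilon$.

Second, $I$ rounds may be completed inside $(y,4^{-N})$. The process $Z=(1/y-1/X)^+$ is a submartingale with values in $[0,1/y]$. The expected sum of its squared increments over the rounds is therefore at most $y^{-2}$. Each such round changes $Z$ by at least $1/2$. So this event has probability at most $4/(Iy^2)\le\varepsilon$.

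Third, trading may continue until $\sigma+t$. There are at most $I-1$ changes of round, so one of the $I$ intervals in (3.4) lies within a single round. By (3.4), (3.5) and Markov's inequality, this has probability at most $\varepsilon+16/(xR)\le2\varepsilon$. □

As in the continuous theory, the arbitrage is now assembled backward in time. The additional task is to show that the resulting series converges.

PROOF OF THEOREM 2.3. By Egorov's theorem, there are $F\in\mathcal F_\sigma$ with $P(F)>0$ and integers $0\le N_1<N_2<\cdots$ such that $\operatorname{cap}_\sigma(N_j)\le2^{-j}$ on $F$. Put $x_j=4^{-N_{j+1}-1}$.

Apply Lemma 3.3 successively with $N_j$, $x_j$ and $\delta=2^{-j}$. We obtain wealth processes $X^j$ trading on $(\sigma+t_{j+1},\sigma+t_j]$, where $t_j\downarrow0$. We can arrange that the events $E_j=\{X^j_T\ge4^{-N_j}\}$ satisfy $\sum_jP(F\setminus E_j)<P(F)$. Put $C_j=F\cap\bigcap_{i>j}E_i$. Then $C_j\in\mathcal F_{\sigma+t_{j+1}}$ and $P(C_0)>0$. Consider the series of stochastic integrals
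$$X:=\sum_{j\ge1}2^{-j}1_{C_j}(X^j-x_j).\tag{3.6}$$

To prove convergence, let $\psi(z)=z$ for $z\le1$ and $\psi(z)=2-1/z$ for $z\ge1$. This is a convex decreasing function of $1/z$. Hence $\psi(X^j)$ is a submartingale with values in $(0,2)$. If $X^j$ is replaced by $\psi(X^j)$ in (3.6), the tails of the series are submartingales whose uniform bounds tend to zero. By the Doob–Meyer decomposition, they tend to zero in the semimartingale topology.

The remainder $X^j-\psi(X^j)$ starts at zero and moves by at most one jump. That jump is at most $1$ outside a set of probability $578\cdot2^{-j}$. By the Borel–Cantelli lemma, the series of weighted remainders converges a.s. in total variation. Thus (3.6) converges in the semimartingale topology, and $X$ is a wealth process by (F4).

The $j$th term of (3.6) is at least $-2^{-j}x_j1_{C_j}$. On $C_j$, before this term starts to move, the term with index $j+1$ has already gained at least
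$$2^{-j-1}\big(4^{-N_{j+1}}-x_{j+1}\big)\ge2^{-j}x_j.$$
By induction, the $J$th partial sum is at least $-2^{-J}x_J1_{C_J}$. Hence $X\ge0$. Finally, $X_0=0$, and on $C_0$ every term ends with a strictly positive value. □

We next identify the dual conditions for a general semimartingale. The last step of the proof adapts the conditioning argument of Delbaen and Schachermayer (1995) and Kabanov and Stricker (2005).

THEOREM 3.4. *Let $S$ satisfy* (SC).

1. (J) *and* (SD) *are equivalent, and they imply NA$^+$.*
2. (AC) *holds iff NA and* (J) *hold.*
3. *If $S$ has an absolutely continuous sigma-martingale measure, then $\gamma$ is integrable at $0+$ with positive probability.*

PROOF. Let $p$ be a predictable maximizer, so that $g(p)=\gamma$.

*Step 1:* (SD) *implies* (J), *and assertion 3.* Let $Y\ge0$ be a càdlàg supermartingale such that $YX$ is a supermartingale for every nonnegative wealth process $X$ of $S-S^\sigma$. Let $F$ be the event on which $\gamma$ is not integrable at $\sigma+$. We show that $Y_\sigma=0$ on $F$.

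Given $t,R,\ell,\varepsilon>0$, put $q=p1_{\{|p|\le k\}}1_{(\sigma,\sigma+t]}$ and $V=\mathcal E(q\cdot S)$. Take $k$ so large that $\int g(q)\,dA\ge R$ on $F$, outside a set of probability $\varepsilon$. By Lemma 3.1(2), $\sup V>\ell^2$ on $F$, outside a set of probability $\varepsilon+\ell^2/R$. Also $P(\sup YV>\ell)\le EY_0/\ell$.

Let $\varepsilon\to0$ and $R\to\infty$, and then $\ell\to\infty$. We find that $\inf_{[\sigma,\sigma+t]}Y=0$ on $F$, for every $t>0$. Right-continuity gives $Y_\sigma=0$ on $F$. Thus (SD) implies (J). By (F3), the same argument applies to the density process of an absolutely continuous sigma-martingale measure, which proves assertion 3.

*Step 2:* (J) *implies* (SD). Put $\tau=\inf\{t\ge\sigma:\int_\sigma^t\gamma\,dA\ge1\}\wedge T$. Then $\tau>\sigma$ on $\{\sigma<T\}$, and $\int_\sigma^\tau\gamma\,dA\le2$. Lemma 3.2 and (F2) give a strictly positive supermartingale density $Y$ for $S^\tau-S^\sigma$. Take $Y/Y^\sigma$, and on $\{\sigma<T\}$ set it equal to zero from time $\tau$ on.

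*Step 3:* (SD) *implies NA$^+$.* Let $X\in\mathcal X_+$ with $X_0=0$. By Tanaka's formula, the wealth process $1_{\{X_-=0\}}\cdot X$ is increasing, so it vanishes by (F2). Thus $X$ cannot jump from zero, and $X_\sigma=0$ at $\sigma=\inf\{t:X_t>0\}\wedge T$.

We now follow Strasser (2005). With $Y$ from (SD), the supermartingale $YX$ vanishes, while $Y>0$ on a right neighborhood of $\sigma$. Hence $\sigma=T$ and $X=0$.

*Step 4:* (AC) *implies NA and* (J). Density processes normalized at $\sigma$ give (SD), hence (J) and NA$^+$. Let $X$ be admissible with $X_0=0$ and $X_T\ge0$, and fix $t$. The admissible process $1_{\{X_t<0\}}(X-X^t)$ has a nonnegative terminal value, which is strictly positive on $\{X_t<0\}$. By (AC) at time $t$ and (F3), $P(X_t<0)=0$. Thus $X\ge0$, and NA$^+$ gives $X=0$.

*Step 5: NA and* (J) *imply* (AC). Replace $S$ by $S-S^\sigma$. Put
$$G=\int\gamma\,dA,\qquad\tau_n=\inf\{t:G_t\ge n\}\wedge T,\qquad B=\{G_T<\infty\}.$$
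Then $\tau_1\ge\sigma$ and $G_{\tau_n}\le n+1$. By (J), $G_{\tau_n}\ge n$ on $\{\tau_n<T\}$. Moreover, $B=\bigcup_n\{\tau_n=T\}$.

With $\tau_0=0$, let $q=p1_{\{|p|\le k_n\}}$ on $(\tau_{n-1},\tau_n]$. Choose $k_n$ so that the part of $G$ discarded on this interval exceeds $2^{-n}$ with probability at most $2^{-n}$. Then $V=\mathcal E(q\cdot S)$ is defined on $D=\bigcup_n[0,\tau_n]$. On $B^c$ we have $\int_Dg(q)\,dA=\infty$, whereas $\int_Dg(q)V_-^{-1}dA<\infty$ a.s. by Lemma 3.1(2). Hence $V$ is unbounded on $B^c$.

We claim the following.

$(*)$ Let $\rho\le\tau_n$ be a stopping time and let $F\in\mathcal F_\rho$. Let $W$ be a process on $D$ that is bounded below, vanishes on $[0,\rho]$ and off $F$, and is a wealth process on each $[0,\tau_m]$. If $W_T\ge\eta$ on $F\cap B$ for a constant $\eta>0$, then $P(F)=0$.

Indeed, consider $W+\frac\eta2\,1_F(V/V^\rho-1)$. On $F$ it reaches the level $\eta/2$ by some time $\tau_m$. On $B$ this happens by time $T$, and on $B^c$ it happens because $V$ is unbounded. Stopped at that moment, the process is an admissible wealth process on $[0,T]$, by localization. Its terminal value is at least $\frac\eta2 1_F$. So NA gives $P(F)=0$.

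Apply $(*)$ with $W=0$ and $F=\{P(B\mid\mathcal F_{\tau_n})=0\}$. It follows that $P_B:=P(\cdot\mid B)$ is well defined and equivalent to $P$ on each $\mathcal F_{\tau_n}$. Consequently, a $P_B$-wealth process stopped at $\tau_n$ is also a $P$-wealth process, with the same lower bounds. Since $P_B(\tau_n<T)\to0$, Lemma 3.2 gives NUPBR under $P_B$.

Let $X$ be admissible under $P_B$, with $X_0=0$ and $X_T\ge0$. Apply $(*)$ with
$$\rho=t\wedge\tau_n,\qquad F=\{X_\rho<-\eta\},\qquad W=1_F(X-X^\rho).$$
This shows that $X\ge0$. NUPBR, applied to $1+kX$ for all $k$, then gives $X_T=0$. So NA holds under $P_B$. By (F1), there is a sigma-martingale measure $Q\sim P_B$. It satisfies $Q\ll P$ and $Q\sim P$ on $\mathcal F_\sigma\subseteq\mathcal F_{\tau_1}$. □

PROOF OF THEOREM 2.2. *Sufficiency:* Suppose that $\Theta$ has capacity zero and that $S$ is of type $\Theta$. Fix $\sigma$, and consider a path on which $\theta_t\in\Theta$ for $dA$-a.e. $t$ and $\gamma$ is not integrable at $\sigma+$. We claim that $\operatorname{cap}_\sigma=0$ on this path.

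Otherwise, there are $\kappa>0$ and $\lambda^N\in\Lambda_N$, $N\ge0$, such that $|\lambda^N|>\kappa$ and each $\Gamma_{\lambda^N}$ is integrable at $\sigma+$. For every $k$, the path then contains a triplet $\theta_k\in\Theta$ with
$$\gamma(\theta_k)>k\sum_{N\le k}\Gamma_{\lambda^N}(\theta_k).$$
This contradicts Definition 2.1. By Theorem 2.3, NA$^+$ therefore implies (J). Assertions 2, 3 and 4 now follow from Theorem 3.4.

*Necessity:* Suppose that $\Theta$ does not have capacity zero. After normalization, there are $\theta_k\in\Theta$, $\kappa>0$ and $\lambda^N\in\Lambda_N$ with
$$\gamma(\theta_k)=1,\qquad|\lambda^N|>\kappa,\qquad\lim_k\Gamma_{\lambda^N}(\theta_k)=0\quad\text{for every }N.$$
We choose integers $N_1,k_1,N_2,k_2,\dots$ in this order. Given $k_1,\dots,k_{j-1}$, use Lemma 3.2 to find $M$ with
$$\frac1M\Big(1+8\sum_{i<j}\Phi_M(\theta_{k_i})\Big)\le2^{-j},$$
and put $N_j=M+j$. Then choose $k_j$ so that $\Gamma_{\lambda^{N_i}}(\theta_{k_j})\le2^{-j}$ for all $i\le j$.

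Fix $T=t_1>t_2>\cdots\downarrow0$. Take independent Lévy processes $L^j$ with triplets $\theta_{k_j}$. On $(t_{j+1},t_j]$, let $S$ follow the increments of $\varepsilon_jL^j$, run at constant speed through one unit of its own time. Choose $\varepsilon_j>0$ so small that the sum of these pieces converges in the semimartingale topology. Finally, stop $S$ at an independent exponential time $\zeta$. Use the augmented filtration generated by the pieces and by $1_{\{\zeta\le t\}}$.

Then $S$ is of type $\Theta$, with $A_t=t\wedge\zeta$. Each interval $(t_{j+1},t_j]$ before $\zeta$ contributes $1$ to $\int\gamma\,dA$. Hence $\gamma$ is a.s. not integrable at $0+$. By Theorem 3.4, (J), (SD) and (AC) fail, and there is no absolutely continuous sigma-martingale measure. It remains to prove NA.

First let $X\in\mathcal X_+$ with $X_0=0$, and let $\rho>0$ be as in (3.1). Since $\int_0^{t_j}\Gamma_{\lambda^{N_j}}dA\le2^{1-j}$, inequality (3.1) gives
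$$P(X_{t_j}\ge4^{-N_j})\le(1+8/\kappa)P(\rho\le t_j)+(8/\kappa)2^{1-j}\longrightarrow0.$$
The function $\Phi_M$ is positively homogeneous and invariant under dilations. So (3.2) gives, for $t\ge t_j$,
$$P(X_{t_j}\le4^{-N_j},\ X_t\ge4^{-j})\le2^{-j}.$$
Letting $j\to\infty$ yields $X_t=0$ for every $t>0$. This proves NA$^+$.

Now let $X$ be admissible with $X_0=0$ and $X_T\ge0$. It does not jump at $\zeta$ and is constant afterward. The process $1_{\{\zeta\le t\}}$ has compensator $t\wedge\zeta$, so
$$E\int_0^{T\wedge\zeta}1_{\{X_{t-}<0\}}\,dt=P(\zeta\le T,\ X_{\zeta-}<0)=0.$$
By right-continuity, $X\ge0$, and hence $X=0$. Thus $S$ satisfies NA, and assertions 2, 3 and 4 all fail. □

PROOF OF COROLLARY 2.4. The ratio $\Gamma_\lambda/\gamma$ is constant on the class generated by $\theta$. If $\operatorname{cap}(\theta)=0$, this class has capacity zero and Theorem 2.2 applies.

If $\operatorname{cap}(\theta)>\kappa>0$, each $\Lambda_N$ contains a $\lambda$ with $|\lambda|>\kappa$ and $\Gamma_\lambda(\theta)=0$. Let $X\in\mathcal X_+$ with $X_0=0$, and let $\rho_\varepsilon$ be the first time at which $\Delta X>1/\varepsilon$. Apply (3.1) to $\varepsilon X$ and let $N\to\infty$. This gives
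$$\kappa P(X_{t\wedge\rho_\varepsilon}>0)\le8P(\rho_\varepsilon\le t).$$
Letting $\varepsilon\to0$ shows that $X_t=0$. □

PROOF OF PROPOSITION 2.5. Let $p$ maximize $g=g_\theta$, and write $z=p'x$. For $0<s\le1$,
$$g(sp)\ge s\gamma+\int\big(u(sz)-su(z)\big)\,dK,\tag{3.7}$$
and the integrand is nonnegative.

1. Let $N\ge1$, and let $\lambda\in\Lambda_N$ have an entry $\ell=\lambda_n>0$. Taking $h=4^{-n}sp$ gives
$$\Gamma_\lambda\ge\ell g(sp)-K(sz>4).$$
Let $z_1>\dots>z_j$, with $j\le m$, be the atoms of $z$ above $4$. Let $w_i$ be their masses, and put $W_i=w_1+\dots+w_i$ and $W_0=0$.

For $s=1/z_i$, inequality (3.7) gives $g(sp)\ge w_i/4$. Hence $w_i\le(4/\ell)(\Gamma_\lambda+W_{i-1})$. The choice $s=1$ now gives
$$\ell\gamma\le\Gamma_\lambda+W_j\le(1+4/\ell)^m\,\Gamma_\lambda.$$
Thus $\Gamma_\lambda/\gamma$ is bounded away from zero on $\Theta$ for every nonzero $\lambda\in\Lambda_N$.

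2. For $s=1/2$, the integrand in (3.7) equals $z^2/[2(1+z)(2+z)]$, which is at least $(z^2\wedge1)/12$. Since $g(p/2)\le\gamma$, we get $\int(z^2\wedge1)\,dK\le6\gamma$. Taking $h=4^{-n}p$ yields $\Gamma_\lambda\ge(\lambda_n-6\varphi_n)\gamma$. The supremum in Definition 2.1 is therefore at most $6\sum_{n\ge N}\varphi_n$. □

PROOF OF PROPOSITION 2.6. 1. Let $\theta_\beta$ be the triplet of $L_t-\beta t$, where $0<\beta\le1$ and $K(dx)=x^{-1}e^{-x}dx$ on $(0,\infty)$. It is viable, and $g(p)=-\infty$ for $p<0$. Uniformly in $p,h>0$ and $\beta$,
$$g(p)=\log^+p-\beta p+O(1),\qquad K(hx>1)=\log^+h+O(1).$$
Hence $\gamma(\theta_\beta)\to\infty$ as $\beta\to0$. If $\lambda$ is the unit mass at $N$, then $\Gamma_\lambda(\theta_\beta)$ stays bounded. So the necessity construction applies along any sequence $\beta_k\to0$.

Choose the indices $k_j$ so large that the numbers $1/\gamma(\theta_{\beta_{k_j}})$ are summable. Use these numbers as the interval lengths $t_j-t_{j+1}$, and take $\varepsilon_j=1$. The resulting process has the stated form.

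2. The triplet is viable. The tail $r$ decays at most polynomially, so $E4^\xi=\infty$ and $\gamma>0$. The maximizer $p$ lies in $(0,1)$. Taking $h=4^{-n}p$ gives
$$\Gamma_\lambda(\theta)\ge\lambda_n\gamma(\theta)-r(n).\tag{3.8}$$
Thus $E\xi<\infty$ implies $\operatorname{cap}(\theta)=0$.

Suppose that $E\xi=\infty$. Below, $C$ denotes constants depending only on $r$. Negative $h$ contribute nothing, so let $h=4^{-v}$, for which $K(hx>1)=r(v)$. We have $g(4^nh)^+=0$ for $n\ge v$. For $n<v$,
$$g(4^nh)^+\le E\big(1\wedge4^{\xi-(v-n)}\big)\le r\Big(\frac{v-n}2\Big)+2^{-(v-n)}\le Cr(v-n).$$
Put $\Sigma_M=\sum_{n=0}^Mr(n)$. Separating the terms with $n\le v/2$ from those with $n>v/2$ gives
$$\sum_{0\le n\le M,\ n<v}r(n)\,r(v-n)\le Cr(v)\Sigma_M.$$
So there is an $\varepsilon>0$, independent of $N$ and $M$, such that all weights $\lambda_n\le\varepsilon r(n)/\Sigma_M$, $N\le n\le M$, satisfy $\Gamma_\lambda(\theta)=0$. Since $\Sigma_M\to\infty$, it follows that $\operatorname{cap}(\theta)\ge\varepsilon$.

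3. Put $a_1=2$ and $a_{j+1}=a_j^4$. For $i=1,2$, define
$$r_i(y)=\min(a_j^{-2},\,a_j^4y^{-3})\quad\text{on }[a_j,a_{j+1}]\text{ if }j\equiv i\pmod2,$$
and $r_i(y)=1\wedge y^{-2}$ elsewhere. Each $r_i$ is a nonintegrable tail function with $r_i(2y)\ge r_i(y)/8$. However, $r_1\wedge r_2=1\wedge y^{-2}$.

By part 2, the corresponding triplets $\theta^1,\theta^2$ have positive capacity. Apply the necessity construction independently to the two constant sequences. This gives independent $S^1,S^2$, each satisfying NA.

For the pair, take $h$ along the $i$th coordinate axis in (2.2). Both operational times are infinite at $0+$. By (3.8), integrability of $\Gamma_\lambda$ at $0+$ therefore forces $\lambda_n\le r_i(n)/\gamma(\theta^i)$ for both $i$. Hence $\lambda_n\le Cn^{-2}$ for $n\ge1$, and $\operatorname{cap}_0=0$ a.s. Theorem 2.3 completes the proof. □
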